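\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[text={15cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathrm{OPT}}

\title{Optimal Online Machine Covering with Limited Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online machine covering, jobs arrive one by one and are assigned to identical machines so as to maximize the smallest load. With migration factor $\beta$, the arrival of a job of size $s$ allows earlier jobs of total size $\beta s$ to be moved. The best competitive ratio for constant $\beta$ was known to lie between $17/16$ and $4/3$, and no algorithm was known to attain it.

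We give an algorithm with constant migration factor whose competitive ratio is the best possible up to a factor $1+\eps$, for every number of machines. The optimal ratio equals an offline quantity, which measures how well one schedule can prepare for an unknown volume of infinitesimal jobs. We prove that it is at most $5/4$, so our algorithm improves on the ratio $4/3$. We also show that it can be computed to any accuracy. We do not obtain a closed form for it.
\end{abstract}

\section{Introduction}

An \emph{online} algorithm has to commit to decisions before it has seen the whole input. For some problems this is a severe handicap. In \emph{machine covering}, also called the Santa Claus problem on identical machines, no deterministic online algorithm for $m$ machines has a competitive ratio below $m$~\cite{W97}.

The \emph{migration factor} of Sanders, Sivadasan, and Skutella~\cite{SSS} relaxes the model by letting each new job pay for a proportional amount of rearrangement. For makespan minimization and bin packing, a constant migration factor yields (asymptotic) ratio $1+\eps$~\cite{SSS,EL}. Covering problems behave differently. A long stream of very small jobs can change the optimal arrangement of the big jobs, although no single one of them can pay for moving a big job.

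Berndt, Epstein, Jansen, Levin, Maack, and Rohwedder~\cite{BEJLMR} overcame this obstacle for bin covering. Their algorithm arranges the big items in advance so that the packing is acceptable for every volume of small items that may follow, and the best such compromise gives the optimal ratio. We carry this idea over to machine covering, where the optimal ratio has been open since Skutella and Verschae~\cite{SV} showed that it exceeds $1$.

\subsection*{Formal Problem Statement}

We are given $m$ identical machines and a set $J$ of jobs with positive sizes. We use the same symbol for a job and its size, write $p(A)$ for the total size or \emph{load} of a job set $A$, and let $x^+=\max\{x,0\}$. A \emph{schedule} partitions $J$ into $m$ possibly empty sets, which we identify with the machines. Its value is the smallest load, and $\Opt(J)$ is the largest value of a schedule.

An online algorithm has \emph{migration factor} $\beta$ if, whenever a job $s$ arrives, it moves earlier jobs of total size at most $\beta s$. It has \emph{competitive ratio} $R$ if its value is at least $\Opt/R$ after every arrival. Algorithms are deterministic, jobs do not depart, and migration is not amortized.

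The \emph{deficiency} of a schedule $\sigma$ at height $t$ is the volume needed to raise all machines to $t$:
\[
D_t(\sigma)=\sum_{M\in\sigma}(t-p(M))^+,\qquad D^*_t(J)=\min_\sigma D_t(\sigma).
\]
We call $\sigma$ \emph{$\rho$-hedged} if $D_t(\sigma)\le D^*_{\rho t}(J)$ for all $t>0$. In words, any divisible volume that lifts some schedule to height $\rho t$ also lifts $\sigma$ to height $t$.

Let $\rho_m$ be the smallest $\rho\ge1$ such that every job set has a $\rho$-hedged schedule on $m$ machines. The minimum is attained because a job set has finitely many schedules and $D_t^*$ is continuous and non-decreasing in $t$. Let $\rho^*=\sup_m\rho_m$.

\subsection*{Known Results for Machine Covering}

The offline problem has an approximation scheme~\cite{W97}, and the LPT rule is a $4/3$-approximation~\cite{CKW}. Sanders et al.~\cite{SSS} obtained competitive ratio $2$ with migration factor $1$. Skutella and Verschae~\cite{SV} proved a lower bound of $20/19$ for every constant migration factor, and achieved ratio $1+\eps$ with amortized migration.

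The closest earlier work is by G\'alvez, Soto, and Verschae~\cite{GSV}. They raised the lower bound to $17/16$ and obtained ratio $4/3+\eps$ by maintaining an LPT schedule, in which the big jobs are placed independently of the small ones. To our knowledge these are still the best bounds; see the recent account in~\cite{DFMV}.

\subsection*{Our Results}

We show that the best competitive ratio with constant migration on $m$ machines is $\rho_m$. No algorithm does better (Proposition~\ref{prop:lb}). A single algorithm achieves $(1+\eps)\rho_m$ for all $m$, with a migration factor independent of $m$ (Theorem~\ref{thm:alg}). We then prove $\rho^*\le5/4$ (Theorem~\ref{thm:54}), and show that $\rho^*$ can be computed to any accuracy (Corollary~\ref{cor:comp}).

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Source & Lower Bound & Competitive Ratio & Migration\\
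\midrule
\cite{SSS,SV} & $20/19$ & $2$ & $1$\\
\cite{GSV} & $17/16$ & $4/3+\eps$ & $O(\eps^{-3}\log(1/\eps))$\\
This paper & $\rho^*$ & $\rho^*+\eps\le 5/4+\eps$ & $2^{O(\eps^{-1}\log^2(1/\eps))}$\\
\bottomrule
\end{tabular}
\end{center}

Two questions remain. We do not know the numerical value of $\rho^*$ within $[17/16,5/4]$. We also do not know whether a ratio below $4/3$ is possible with a migration factor as small as that of~\cite{GSV}.

\subsection*{Related Results}

\paragraph*{Bin Covering:}
The algorithm of~\cite{BEJLMR} balances bins with two big items against bins whose single big item waits for small ones. This gives the optimal asymptotic ratio $3/2+\eps$. For machines the target height is not fixed, so we replace this one balance condition by one inequality for each height.

\paragraph*{Makespan Minimization:}
The $(1+\eps)$-competitive algorithm of~\cite{SSS} bounds migration through the sensitivity of a configuration integer program, and we use the same tool. Its exponential migration factor was recently shown to be necessary for that problem~\cite{DFMV}.

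\paragraph*{Approximating Optimal Ratios:}
Algorithms that come within $1+\eps$ of an unknown optimal competitive ratio were introduced by G\"unther et al.~\cite{GMMW}. For makespan minimization without migration, see~\cite{CYZ,MW}. These schemes search over online strategies, whereas here the optimal ratio has an offline description.

\section{The Optimal Competitive Ratio}

We first prove that $\rho_m$ is a lower bound and then give an algorithm that matches it. Both parts use the following observation.

\begin{remark}\label{rem:greedy}
Add jobs of size at most $\eta$ and total size $S$ to a schedule, each to a currently least loaded machine. Then either all loads end up at least $T-\eta$, or $D_T$ drops by exactly $S$. Indeed, if some added job finishes above $T$, the smallest load exceeded $T-\eta$ when that job was placed.
\end{remark}

\subsection{Lower Bound}

The adversary has two phases, like those of~\cite{SV,GSV,BEJLMR}.

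\begin{proposition}\label{prop:lb}
No algorithm for $m$ machines with a finite migration factor has a competitive ratio below $\rho_m$.
\end{proposition}
\begin{proof}
Let $\beta$ be the migration factor and $1\le R<R'<\rho_m$. First present a job set $J$ that has no $R'$-hedged schedule. The schedule $\sigma$ of the algorithm then satisfies $D_t(\sigma)>S:=D^*_{R't}(J)$ for some $t$.

Next present jobs of a common size $\eta$ and total size $S$, where $\beta\eta$ is smaller than every job of $J$. No job of $J$ can be moved, so the value of the algorithm stays below $t$. By Remark~\ref{rem:greedy}, the optimum is at least $R't-\eta$. This exceeds $Rt$ for small $\eta$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:alg}
For each $\eps\in(0,1/2)$ there is an online algorithm with migration factor $2^{O(\eps^{-1}\log^2(1/\eps))}$ that has competitive ratio $(1+\eps)\rho_m$ on $m$ machines, for every $m$. For fixed $\eps$ it runs in polynomial time. It does not need to know $\rho_m$.
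\end{theorem}

It suffices to prove ratio $(1+O(\eps))\rho_m$ when $\eps\le1/8$ is a power of $1/2$. We use the bound $\rho_m\le5/4$, which is proved independently in Section~\ref{sec:54}.

The algorithm keeps its schedule approximately hedged. The difficulty is that jobs turn from big to small as the optimum grows, and this can happen at moments when no migration is available. We therefore choose invariants that survive such changes without any loss.

\paragraph{Rounding and Budgets.}
As in~\cite{GSV}, we round every size down to the set
\[
\mathcal P=\{2^e(1+k\eps): e\in\mathbb Z,\ k=0,\dots,1/\eps-1\}.
\]
This changes the competitive ratio and the migration factor by a factor of at most $1+\eps$. From now on all sizes are rounded. For $T>0$, let $J'$ be the set of jobs of size at least $\eps T$, and put
\[
F_T=\bigl(D^*_T(J')-p(J\setminus J')\bigr)^+ .
\]

\begin{lemma}\label{lem:F}
We have $D^*_{(1-\eps)T}(J)\le F_T\le D^*_T(J)$. The arrival of a job $s$ lowers $F_T$ by an amount between $0$ and $\min\{s,T\}$.
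\end{lemma}
\begin{proof}
Removing a job $s$ from a schedule raises $D_T$ by an amount between $0$ and $\min\{s,T\}$. This gives the upper bound and the second claim. For the lower bound, apply Remark~\ref{rem:greedy} to a schedule attaining $D_T^*(J')$ and the jobs of $J\setminus J'$.
\end{proof}

The algorithm has a parameter $\rho\in\{(1-\eps)^{-i}:i\ge1\}$, which starts at the smallest value and is raised when necessary. The \emph{budget} of height $t$ is $B_t=F_{\rho t}$. By Lemma~\ref{lem:F}, we have $B_t\ge D^*_t(J)$, and raising $\rho$ never lowers a budget.

\paragraph{Job Types and Invariants.}
The first $m$ jobs go to distinct machines. From then on, let $L$ be the largest power of two with $F_L=0$. By Lemma~\ref{lem:F}, $L$ never decreases, and
\begin{equation}\label{eq:L}
(1-\eps)L\le\Opt(J)<2L .
\end{equation}
A \emph{level} is a number $t\in\mathcal P$ with $t\ge L/4$. A job is \emph{small} if its size is below $\delta=\eps L/4$, and \emph{big} otherwise. A big job is \emph{huge} if its size exceeds $4L$. Let $V$ be the total size of the small jobs, let $\sigma^b$ be the schedule $\sigma$ without them, and define
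\[
G_t(\sigma)=\sum_{M\in\sigma:\ p(M)<(1-\eps)t}\bigl(t-p(M)\bigr).
\]
We maintain three invariants.
\begin{enumerate}[label=I\arabic*]
\item Every machine with at least two jobs has load at most $4L$.
\item $D_t(\sigma^b)\le B_t+V$ for every level $t$. \emph{The big jobs are prepared for any small jobs to come.}
\item $G_t(\sigma)\le B_t$ for every level $t$. \emph{The small jobs are where they are needed.}
\end{enumerate}
The jump in the definition of $G_t$ has the following purpose. Adding a small job $s$ to a machine of load below $(1-\eps)t$ lowers $G_t$ by at least $s$, since the machine's term either drops by $s$ or vanishes from a value above $\eps t\ge\delta$.

\begin{lemma}\label{lem:auto}
If every machine has load at most $t$ or holds a single job, then I2 and I3 hold for $t$. Moreover, for a fixed job set, all invariants survive an increase of $L$ or $\rho$.
\end{lemma}
\begin{proof}
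Under the assumption, $D_t(\sigma)=mt-\sum_{s\in J}\min\{s,t\}$. No schedule has smaller deficiency, so $D_t(\sigma)\le B_t$. Now use $G_t(\sigma)\le D_t(\sigma)$ and $D_t(\sigma^b)\le D_t(\sigma)+V$.

Increasing $\rho$ does not lower any budget. Increasing $L$ removes levels and makes some jobs small. Each such job raises $D_t(\sigma^b)$ by at most its size, and raises $V$ by exactly its size.
\end{proof}

In particular, the invariants hold after the first $m$ jobs, and I1 implies the other two for all $t\ge4L$. When a further job $s$ arrives, we first update $L$ to its value for the enlarged job set, which is harmless by Lemma~\ref{lem:auto}. We then classify $s$ and insert it. Small jobs will only ever be placed on least loaded machines. By~\eqref{eq:L} these have load below $2L$, so such placements preserve I1.

\paragraph{Insertion of Small Jobs.}
We put $s$ on a least loaded machine and move nothing. Each budget drops by at most $s$ while $V$ grows by $s$, so I2 is preserved. For each level $t$, either $G_t$ is already zero or it drops by at least $s$. Hence I3 is preserved too.

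\paragraph{Insertion of Big Jobs.}
We treat all huge jobs as one type, and every other big size as a type of its own. A \emph{configuration} is a single huge job or a multiset of big sizes with total at most $4L$. Let $n_k$ be the number of jobs of type $k$ in the instance and $C_k$ their number in configuration $C$. Consider the following system in non-negative integer variables $x_C$:
\begin{equation}\label{eq:IP}
\begin{aligned}
&\textstyle\sum_C x_C=m,\qquad \sum_C C_k\,x_C=n_k\quad\text{for all types }k,\\
&\textstyle\sum_C (t-p(C))^+\,x_C\le B_t+V\quad\text{for all levels }t\le4L .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:feas}
If $(1-\eps)\rho\ge\rho_m$, then \eqref{eq:IP} is feasible.
\end{lemma}
\begin{proof}
Among the $\rho_m$-hedged schedules take one, $\tau$, that minimizes the sum of squared loads. Removing any job from its machine leaves at most the smallest load of $\tau$. Otherwise, moving that job to a least loaded machine would lower the sum of squares and raise no deficiency.

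So every machine with at least two jobs has load at most $2\Opt<4L$, and $\tau^b$ consists of configurations. Finally, $D_t(\tau^b)\le D^*_{\rho_m t}(J)+V\le B_t+V$ by Lemma~\ref{lem:F}.
\end{proof}

When a big job arrives, we raise $\rho$ until \eqref{eq:IP} is feasible for the enlarged job set. By Lemma~\ref{lem:feas} we always have $\rho\le\rho_m/(1-\eps)^2\le2$. By I1, I2 and Lemma~\ref{lem:auto}, the current schedule gives a solution $x$ of \eqref{eq:IP} for the old job set, with the new values of $L$ and $\rho$. We compare the two systems by the following result, the zero-objective case of \cite[Theorem 5]{CGST}.

\begin{quote}
Let $A$ be an integer matrix with $n$ columns whose subdeterminants are at most $\Delta$ in absolute value. If $x$ is an integer solution of $Ax\le b$, and $Ax\le b'$ has an integer solution, then the latter has one, $x'$, with $\|x-x'\|_\infty\le n\Delta(\|b-b'\|_\infty+2)$.
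\end{quote}

All levels and big sizes are multiples of $\eps\delta$. Divide the level constraints by $\eps\delta$ and round their right-hand sides down. The resulting integer system has $O(\eps^{-1}\log(1/\eps))$ rows, entries of size $O(\eps^{-2})$, and $2^{O(\eps^{-1}\log(1/\eps))}$ columns.

The arrival changes one $n_k$ by one and each relevant budget by at most $\rho t\le8L$. The right-hand sides therefore differ by $O(\eps^{-2})$. Hence the new system has a solution $x'$ with
\[
\|x-x'\|_1\le K,\qquad\text{where } K=2^{O(\eps^{-1}\log^2(1/\eps))}\text{ depends only on }\eps .
\]
The schedule is updated in two steps.
\begin{enumerate}
\item For each configuration $C$, keep $\min\{x_C,x'_C\}$ machines with that configuration, and empty all other machines. Distribute the removed big jobs and the new job over the emptied machines so as to realize $x'$. Put the removed small jobs one by one on least loaded machines.
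\item Let $\ell$ denote the current smallest load, and $H$ the current largest load of a machine holding a small job (zero if there is none). While $H>\ell+\delta$ and the volume moved in this step is below $4(K+2)L$, move a small job from a machine of load $H$ to a least loaded machine.
\end{enumerate}

\begin{lemma}\label{lem:big}
The insertion of a big job restores the invariants and moves a volume of $O(KL)$.
\end{lemma}
\begin{proof}
Step 1 empties at most $K$ machines. None of them holds a huge job, because the number of huge jobs has not decreased. Each of them thus has load at most $4L$, which gives the bound on the moved volume. Invariants I1 and I2 hold by the choice of $x'$ and Lemma~\ref{lem:auto}.

It remains to check I3 for a level $t\le4L$. Step 1 raises $G_t$ by at most $4KL$, and the arrival lowers $B_t$ by at most $8L$. So $G_t\le B_t+4(K+2)L$ before step 2. During step 2, $\ell$ never decreases and $H$ never increases. Consider their final values.

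If $\ell\ge(1-\eps)t$, then $G_t=0$. If $H\le t$, all small jobs lie below height $t$, and $G_t(\sigma)\le D_t(\sigma)=D_t(\sigma^b)-V\le B_t$.

Otherwise $\ell<(1-\eps)t$ and $H>t$ held throughout step 2, and hence $H>\ell+\delta$. The step therefore ended only after moving a volume of at least $4(K+2)L$. Every move left its source above $(1-\eps)t$ and lowered $G_t$ by at least the size of the moved job. Hence $G_t\le B_t$.
\end{proof}

\paragraph{Analysis.}
A big job has size at least $\eps L/4$, so the migration factor is $O(K/\eps)$ by Lemma~\ref{lem:big}.

Let $t$ be the largest level with $\rho t\le\Opt(J)$. It exists by \eqref{eq:L} and $\rho\le2$. Then $B_t\le D^*_{\rho t}(J)=0$, so by I3 every load is at least $(1-\eps)t$. Also $\Opt(J)<(1+\eps)\rho t$. Including the rounding, the competitive ratio is at most
\begin{equation}\label{eq:ratio}
\rho\,(1+\eps)^2/(1-\eps)\le(1+O(\eps))\rho_m .
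\end{equation}

To compute $F_T$, cap all sizes at $T$ and solve a configuration integer program. Its number of variables depends only on $\eps$, as does that of \eqref{eq:IP}. So $L$, the budgets and $x'$ can be found in polynomial time~\cite{Len}. In step 2, a machine that receives a job stays below $\ell+\delta$ from then on, so each job moves at most once in that step. This proves Theorem~\ref{thm:alg}.

\begin{corollary}\label{cor:comp}
The number $\rho^*$ can be computed to any given accuracy.
\end{corollary}
\begin{proof}
Fix $\eps$. Call a parameter value $\rho\le2$ \emph{sufficient} if \eqref{eq:IP} is feasible for every $m$ and every rounded instance with at least $m$ jobs. Let $\hat\rho$ be the least sufficient value. Lemma~\ref{lem:feas} gives $\hat\rho\le\rho^*/(1-\eps)^2$. The algorithm never raises $\rho$ beyond $\hat\rho$, so \eqref{eq:ratio} and Proposition~\ref{prop:lb} give $\rho^*\le\hat\rho(1+\eps)^2/(1-\eps)$. It remains to decide whether a given $\rho$ is sufficient.

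By scaling it is enough to consider instances with $L=1$, that is, with $F_1=0<F_2$. Sizes above $8$ may be capped at $8$. Choose a rational unit that divides all big sizes and all numbers $t$ and $\rho t$ for levels $t\le4$.

Each relevant $F_T$ has the form $(c-V)^+$. Here $c$ is a multiple of the unit, defined from $m$ and the numbers of big jobs of each size by an integer program of fixed dimension. So $V$ matters only through the number of whole units it contains, and every such number occurs. Sufficiency is therefore a sentence of Presburger arithmetic, which is decidable.
\end{proof}

\section{Hedging with Ratio $5/4$}\label{sec:54}

A schedule is \emph{leximin} if its vector of loads, sorted non-decreasingly, is lexicographically largest.

\begin{theorem}\label{thm:54}
Every leximin schedule is $5/4$-hedged. Hence $\rho^*\le5/4$.
\end{theorem}

\paragraph{Motivation and Discussion.}
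After scaling, we must show that a leximin schedule $\sigma$ satisfies $D_{12}(\sigma)\le D_{15}(\tau)$ for every schedule $\tau$. This can fail only if $\sigma$ puts more volume above height $15$ than necessary.

As in the analysis of LPT~\cite{CKW}, we study a minimal counterexample. We first show that each machine of load below $12$ holds three jobs larger than $3$. Such a machine severely restricts the other machines, since no exchange may improve it. We then turn these restrictions into weights that bound the deficiency of every schedule from below.

\subsection{Preliminaries}

Let $\sigma$ be a leximin schedule that violates the claim, with $m$ as small as possible. Any subset of its machines is a leximin schedule of its own jobs. In particular:
\begin{itemize}
\item[(L)] The jobs of a set of machines of $\sigma$ cannot be redistributed among these machines so that every new load exceeds the smallest old load.
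\end{itemize}
A machine of $\sigma$ is \emph{low} if its load is below $12$, \emph{high} if its load is above $15$, and \emph{middle} otherwise. A job is \emph{large} if its size exceeds $3$, and \emph{tiny} otherwise.

The \emph{waste} of a schedule $\tau$ is $\omega(\tau)=\sum_{N\in\tau}(p(N)-15)^+$, and $\omega^*$ is the smallest waste of a schedule of $J$. For $M\in\sigma$ put $\alpha(M)=15-\max\{12,p(M)\}$. Then
\[
D_{15}(\tau)-D_{12}(\sigma)=\omega(\tau)+\sum_{M\in\sigma}\alpha(M),
\]
so our assumption says that $\omega^*+\sum_M\alpha(M)<0$.

There are at least two low machines. With none we would have $D_{12}(\sigma)=0$. With exactly one, of load $\lambda=\Opt(J)$, every $\tau$ would have $D_{15}(\tau)\ge15-\lambda>D_{12}(\sigma)$. Since $\alpha$ is $3$ on low machines and non-negative on middle machines,
\begin{equation}\label{eq:excess}
\sum_{X\text{ high}}\bigl(p(X)-15\bigr)>6 .
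\end{equation}

Call $M\in\sigma$ \emph{removable} if the jobs outside $M$ have a schedule on $m-1$ machines with waste at most $\omega^*+\alpha(M)$. No machine is removable, since the other machines would then form a smaller counterexample.

A machine holding just one job $s>15$ would be removable: in a schedule of minimum waste, delete the machine of $s$ and put its other jobs anywhere. So every high machine has at least two jobs.

Let $Y$ be low, $M\ne Y$, $A\subseteq M$ and $C\subseteq Y$. Then
\begin{equation}\label{eq:E}
p(A)>p(C)\quad\Longrightarrow\quad p(M\setminus A)\le p(Y\setminus C),
\end{equation}
since otherwise exchanging $A$ and $C$ contradicts (L). With $C=\emptyset$, this shows that removing any job from any machine leaves a load below $12$. In particular, all jobs on high machines are large.

\subsection{Low Machines}

\begin{lemma}\label{lem:h}
Let $Y$ be low and $X$ high, and let $h$ be the load of $X$ without its smallest job. Then $h>7.5$, and the large jobs of $Y$ have total size at least $h$. If $Y$ has exactly two large jobs, their total size exceeds $9$.
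\end{lemma}
\begin{proof}
Let $v$ be the smallest job of $X$. We have $h\ge p(X)/2>7.5$, and $p(Y)\ge h$ by~\eqref{eq:E}.

Suppose that $C\subseteq Y$ has $p(C)\ge h$ and that $r\in C$ is tiny. Then $p(C\setminus\{r\})\ge h$. Otherwise \eqref{eq:E}, applied to $X\setminus\{v\}$ and $C\setminus\{r\}$, gives $v\le p(Y)-h+3$, and so $p(X)<15$. Removing tiny jobs one at a time, we see that the large jobs of $C$ have total size at least $h$. This applies in particular to $C=Y$.

Now let $q\ge q'$ be the only large jobs of $Y$, so that $q'<6$. If $v\le6$, then $q+q'\ge h>9$. If $v>6$, then \eqref{eq:E} gives $p(Y\setminus\{q'\})\ge h$. Hence $q\ge h$, and $q+q'>10.5$.
\end{proof}

\begin{lemma}\label{lem:three}
Every low machine holds exactly three large jobs.
\end{lemma}
\begin{proof}
A low machine has at most three large jobs, and at least one by Lemma~\ref{lem:h}. Suppose that the low machine $Y$ has one or two. We will find a removable machine.

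Let $\tau$ be a schedule of the large jobs on $m$ machines with minimum waste, and lexicographically best among those. Then $\omega(\tau)\le\omega^*$. Let $Z$ be a least loaded machine of $\tau$, so that $p(Z)\le\Opt(J)<12$. Implication~\eqref{eq:E} also holds in $\tau$, with $Z$ in place of $Y$. Indeed, a violating exchange would put both loads strictly between the two old ones. This improves $\tau$ lexicographically and does not increase its waste.

To show that a machine $M\in\sigma$ is removable, we delete its jobs from $\tau$ and rearrange the rest on $m-1$ machines, possibly \emph{setting aside} some jobs. At the end we add the jobs set aside and the tiny jobs outside $M$, each to a least loaded machine. That machine always has load below $12$, because $\sigma$ without $M$ is leximin and still has a low machine.

Thus tiny jobs create no waste, and setting aside a large job $s$ creates at most $s-3$. The \emph{cost} is the total increase of the waste over $\omega(\tau)$, and it suffices to achieve cost at most $\alpha(M)$. Unless stated otherwise we remove $M=Y$, for which $\alpha(Y)=3$.

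\medskip\noindent\emph{Case 1: $Z$ is empty or has three jobs.}
Set its jobs aside and drop $Z$. The cost is below $12-9=3$.

\medskip\noindent\emph{Case 2: $Z=\{a,b\}$ with $a\ge b$.}
Here $a<9$ and $b<6$. We drop $Z$.

Suppose that $Y$ has a job $q>b$. If $q\in Z$, set $b$ aside, at cost below $3$. Otherwise $q$ lies on some $N\ne Z$, and $p(N\setminus\{q\})\le a$ by~\eqref{eq:E}. Put $a$ in the place of $q$ and set $b$ aside. The cost is at most $(2a-15)^++b-3$. This is below $3$, because $b<6$ and $2a+b<21$.

If $Y$ has no such job, then by Lemma~\ref{lem:h} it has two large jobs $q,q'\le b$ with $q+q'>9$. Put the jobs of $Z\setminus Y$ in the places of the large jobs of $Y\setminus Z$. Each job is replaced by one at least as large, so the cost is at most $a+b-q-q'<3$.

\medskip\noindent\emph{Case 3: $Z=\{a\}$.}
Let $X$ be the machine of $\sigma$ that holds $a$. If $X$ is not high, then dropping $Z$ removes $X$ at cost at most $0\le\alpha(X)$. So assume that $X$ is high.

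If $Y$ has only one large job $q$, then $q\ge a$ by Lemma~\ref{lem:h}. We put $a$ in its place and drop $Z$, at no cost. So let $Y$ have two large jobs $q,q'$, where $q+q'>9$. If they share a machine of $\tau$, put $a$ there and drop $Z$, at cost below $3$.

Otherwise let $P\cup\{q\}$ and $P'\cup\{q'\}$ be their machines in $\tau$. By~\eqref{eq:E}, both $P$ and $P'$ have load at most $a<12$. We merge $P$ and $P'$ into one machine. If it contains a job $s\le6$, we set $s$ aside, and the cost is at most
\[
(15-q-q'-s)^++(s-3)\le3 .
\]
If not, each of $P$ and $P'$ has at most one job. The cost is then at most $3$ unless one of these jobs exceeds $9$. By symmetry, we may therefore assume that $\tau$ has a machine $\{u,q\}$ with $9<u\le a$. Let $M\ne Y$ be the machine of $\sigma$ that holds $u$. We now remove $M$ instead of $Y$.

Suppose first that $M$ has another large job $s$. Then $u+s>12$, so $M=\{u,s\}$. Moreover $s\le q$, since otherwise \eqref{eq:E} gives $u\le p(Y)-q<9$. Drop the machine $\{u,q\}$ and put $q$ in the place of $s$. The cost is at most $(q-s)-(u+q-15)=\alpha(M)$.

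Otherwise $M$ consists of $u$ and tiny jobs of total size $\theta\ge0$, and it is not high. Drop the machine $\{u,q\}$ and put $q$ on $Z$. The cost is at most $(a+q-15)^+-(u+q-15)^+\le a-u<3$. This is at most $\alpha(M)$ if $M$ is low or $\theta\le15-a$.

In the remaining case $M$ is a middle machine and $\theta>15-a>3$, so $M$ has at least two tiny jobs. Give the smallest of them to $Y$. The others together with $a$ have load at least $a+\theta/2>(15+a)/2>12$. The job $u$ together with $X\setminus\{a\}$ also has load above $12$. This redistribution of $Y$, $M$ and $X$ contradicts (L).
\end{proof}

\subsection{High Machines}

Fix a low machine $Y$ with load $y<12$. By Lemma~\ref{lem:three} it splits into parts $Y_1,Y_2,Y_3$ with loads $y_1\ge y_2\ge y_3>3$. Note that
\[
y_3<4,\qquad y_1<6,\qquad y_2+y_3<8,\qquad y_1+y_2<9 .
\]
Call a job set $M$ disjoint from $Y$ \emph{stable} if $M\cup Y$ cannot be split into two sets of load above $y$. Middle and high machines are stable by (L). A stable set has no partition $A\cup A'$ of any of the following kinds:
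\begin{itemize}
\item[(S0)] $A\neq\emptyset$ and $p(A')\ge12$;
\item[(S1)] $p(A)>y_3$ and $p(A')>y_1+y_2$;
\item[(S2)] $p(A)>y_1$ and $p(A')>y_2+y_3$.
\end{itemize}

\begin{lemma}\label{lem:high}
There are at least seven high machines. Each of them consists of
\begin{enumerate}[label=(\roman*),nosep]
\item one job below $12$ and one job of size at most $y_3$; or
\item two jobs with sizes in $(7,8)$; or
\item one job with size in $(7,8)$ and two jobs of size at most $y_3$; or
\item four jobs of size at most $y_3$.
\end{enumerate}
If one of the forms (ii)--(iv) occurs, then $y_1<4.5$.
\end{lemma}
\begin{proof}
Suppose that a high machine $X$ is split into two sets of load above $y_3$. By (S1) both loads are below $9$, so both exceed $6>y_1$. By (S2) both are then at most $y_2+y_3<8$. Hence both lie in $(7,8)$. Moreover $y_2+y_3>7.5$, and so $y_1<4.5$.

Recall that all jobs of $X$ are large. If all of them are at most $y_3$, there are at least four, and at most four by (S0). This is form (iv), and splitting $X$ into two pairs shows $y_1<4.5$.

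Otherwise take a job $s>y_3$. If the rest has load at most $y_3$, we have form (i). If not, both $s$ and the rest lie in $(7,8)$, so the rest has one or two jobs. One job gives form (ii). If there are two, each is below $5$, and hence at most $y_3$ by the first paragraph. This is form (iii).

In all forms $p(X)<16$, so \eqref{eq:excess} gives the count.
\end{proof}

High machines can supply jobs to a middle machine $M$ as follows. Take disjoint subsets of $M$, each of load at least $y_3-3$. \emph{Trade} each of them for a job with size in $(3,y_3]$ from a different high machine. These high machines keep a load above $12$. By (L), the set that $M$ turns into is therefore stable. In particular, any subset of load at least $1$ may be traded.

\subsection{Analysis}

A \emph{certificate} is a number $z\ge12$ together with job weights $w$, extended additively to job sets, such that
\begin{itemize}
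\item[(W1)] $w(C)+(15-p(C))^+\ge z$ for every $C\subseteq J$;
\item[(W2)] $w(s)\le s$ for every job $s<12$;
\item[(W3)] $w(M)\le z$ for every middle or high machine $M$.
\end{itemize}
Given a certificate, every schedule $\tau$ of $J$ satisfies
\[
D_{15}(\tau)\ge mz-w(J)\ge\sum_{M\text{ low}}\bigl(z-p(M)\bigr)\ge D_{12}(\sigma),
\]
which contradicts the choice of $\sigma$. The next two lemmas therefore complete the proof of Theorem~\ref{thm:54}. The first uses a mixed-integer rounding function~\cite{NW}. The second uses a covering analogue of the dual feasible functions of bin packing~\cite{FS}.

\begin{lemma}
If $y_1\le5$, there is a certificate.
\end{lemma}
\begin{proof}
Let $z=12$ and $w(s)=\min_{i\in\mathbb Z_{\ge0}}\{3i+(s-4i)^+\}$. Its values up to $15$ are:
\[
\begin{array}{c|ccccccc}
s&[0,3]&[3,4]&[4,7]&[7,8]&[8,11]&[11,12]&[12,15]\\\hline
w(s)&s&3&s-1&6&s-2&9&s-3
\end{array}
\]
This function is non-decreasing, subadditive and $1$-Lipschitz, with $w(15)=12$ and $w(s)\le s$. Conditions (W1) and (W2) follow. High machines satisfy (W3) by Lemma~\ref{lem:high}.

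Suppose that a middle machine $M$ has $w(M)>12$. Let $x$ be its largest and $r$ its smallest job. By (S0),
\begin{equation}\label{eq:r}
p(M)<12+r .
\end{equation}
Since $w(s)+w(15-s)=12$ on $[0,15]$, the machine has at least three jobs.

\medskip\noindent\emph{Case 1: $M$ has three jobs $x\ge s\ge r$.}
If $r\ge4$, then $w(M)\le p(M)-3\le12$. So $r<4$.

Suppose $s\ge4$. Then $w(M)\le p(M)-2$, so $p(M)>14$, and $r>2$ by~\eqref{eq:r}. By (S1) we have $x+r<9$, so $s>5\ge y_1$. Now (S2) gives $x+r<8$. Hence $s\le x<6$ and $p(M)<14$, a contradiction.

Suppose $s<4$. Then $w(x)>6$, so $x>8$. Again $p(M)>14$ and $r>2$. By (S2) we have $s+r\le y_1\le5$, so $x>9$. Since $s+r>4$, this contradicts (S1).

\medskip
From now on $M$ has at least four jobs. By~\eqref{eq:r} and the table of values,
\begin{equation}\label{eq:xr}
x\ge4\ \Longrightarrow\ r>1,\qquad\qquad x\ge7.5\ \Longrightarrow\ r>1.5 .
\end{equation}

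\noindent\emph{Case 2: at least four high machines have a job of size at most $y_3$.}
If $x\ge4$, trade three jobs other than $x$, which \eqref{eq:xr} allows. The incoming jobs have total size above $9$, contradicting (S1).

If $x<4$, partition $M$ as follows. Each job of size at least $1$ forms a set of its own. The other jobs are grouped into sets with load in $[1,2)$ and possibly one set with load below $1$. Every set has weight at most $3$, so there are at least five sets. Trading four of load at least $1$ contradicts (S0).

\medskip\noindent\emph{Case 3: otherwise.}
By Lemma~\ref{lem:high} there are two high machines $\{u,v\}$ and $\{u',v'\}$ with $u,u'>7.5$ and $v,v'>7$, and $y_1<4.5$. We claim that $M$ has no disjoint non-empty subsets $A_1,A_2,\dots$ whose loads are at least the entries of one of the following patterns. Each pattern gives a redistribution of $M$, $Y$ and the two high machines in which all four loads exceed $y$, contradicting (L). Below, $+$ denotes union.
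\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
(P1)&$(4.5,\ 4.5,\ 0)$&$u+A_1,\quad u'+A_2,\quad v+v',\quad Y+A_3$\\
(P2)&$(4.5,\ 1.5,\ 1.5,\ 1.5)$&$u+A_1,\quad u'+Y_3+A_2,\quad v+Y_2+A_3,\quad v'+Y_1+A_4$\\
(P3)&$(4.5,\ 1.5,\ 4)$&$u+A_1,\quad u'+Y_3+A_2,\quad v+v',\quad Y_1+Y_2+A_3$
\end{tabular}
\end{center}
For the last two sets in (P2) we used $y_2+y_3\le y_1+y_3<8.5$. We now find one of the patterns in $M$, using that the load of a set is at least its weight.

Suppose $x\ge4.5$. If $r\ge1.5$, we have (P2). Otherwise $x<7.5$ by~\eqref{eq:xr}, so $w(x)\le6$. The jobs other than $x$ and $r$ then have weight above $4.5$, and we have (P1).

Suppose $4\le x<4.5$. Every job has weight below $3.5$, so $w(M\setminus\{x\})>8.5$. An inclusion-minimal subset of $M\setminus\{x\}$ with load at least $1.5$ is a single job or has load below $3$. In both cases its weight is below $3.5$. The rest of $M\setminus\{x\}$ has weight above $5$, and we have (P3).

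Suppose $x<4$. Every job has weight at most $3$, so there are at least five jobs. If $r\ge1.5$, the jobs other than the three smallest have load at least $\frac25\cdot12>4.5$, and we have (P2).

If instead $r<1.5$, split $M\setminus\{r\}$ into two sets with weights $W\ge W'$ such that $W-W'$ is minimal. If $W'\ge4.5$, we have (P1). Otherwise $W>6$, so the heavier set has at least three jobs. By minimality each of them has weight at least $W-W'>1.5$. This also gives $W-W'\le W/3$, so $W\le\frac32W'<6.75$. The jobs of $M$ outside the heavier set therefore have weight above $5.25$, and we have (P2).
\end{proof}

\begin{lemma}
If $y_1>5$, there is a certificate.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:high} there are at least seven high machines, all of form (i). Let $\mu=y_3\in(3,3.5)$ and $z=45/\mu>12.8$. Define the non-decreasing function
\[
w(s)=\begin{cases}
\min\{s,3\}& s\le\mu,\\
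3s/\mu&\mu\le s\le15-\mu,\\
z-3&15-\mu\le s<12,\\
z&s\ge12 .
\end{cases}
\]
Condition (W2) is immediate.

Condition (W1) is clear if $C$ has a job of size at least $12$. If all jobs of $C$ are at most $15-\mu$, it follows from $w(s)\ge3s/\mu$ and $3/\mu<1$. Otherwise $C$ has a job $s<12$ of weight $z-3$. The other jobs, of total size $\theta$, have weight at least $\min\{\theta,3\}$. Together with $(15-s-\theta)^+$ this is at least $3$.

High machines have weight at most $(z-3)+3$. Suppose that a middle machine $M$ has $w(M)>z$. It has at least two jobs, all below $12$ by (S0). Hence $p(M)>12.8$ by (W2), and (S0) shows that every job of $M$ exceeds $0.8>y_3-3$. So each job of $M$ can be traded.

If $M$ had five or more jobs, trading four of them would contradict (S0). So it has at most four. Trade all its tiny jobs, and call the resulting stable set $M'$. All jobs of $M'$ are large and below $12$, and $w(M')\ge w(M)$.

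If all jobs of $M'$ exceed $\mu$, then nothing was traded and $w(M)\le3p(M)/\mu\le z$. So $M'$ has a job $r\in(3,\mu]$, of weight $3$. We distinguish cases by the number of its other jobs.
\begin{itemize}
\item If there is one, it has weight at most $z-3$.
\item Suppose there are two, $x\ge s$. If $s>\mu$, then (S1) gives $x+r<12-\mu$. Thus $x+s<18-2\mu<15-\mu$, and $w(x)+w(s)\le z-3$. If $s\le\mu$, then $s+r>y_1$, and (S2) gives $x\le y_2+y_3<7$. Thus $w(M')\le21/\mu+6\le z$.
\item If there are three, then (S1) shows that all four jobs are at most $\mu$. Thus $w(M')=12$.
\end{itemize}
In each case $w(M)\le w(M')\le z$, a contradiction. This proves (W3).
\end{proof}

\end{document}
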